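# Rounding Fractional Graph Alignments with Electrical Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edit, local edit, cut and spectral distances between two graphs of equal order are minima over vertex bijections. Each has an optimal transport relaxation, in which bijections become doubly stochastic matrices. Breitung, Gervens and Grohe recently bounded all four distances in terms of the value $t$ of the relaxation. Their almost linear bound for the cut distance combines a theorem on thin matchings with a second, longer rounding argument.

We replace both parts by one greedy procedure in an electrical network. The proof is short and gives the stronger bound $322\,t\ln(e/t)$. We also give short proofs of the other three bounds, in the forms $2t$ for the edit distance, $13\sqrt t$ for the local edit distance, and $t+2\sqrt t$ for the spectral distance. Beyond linear algebra, we use only the Birkhoff–von Neumann theorem and Grothendieck's theorem.

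## 1 Introduction

Comparing two graphs usually starts with deciding which vertex of one corresponds to which vertex of the other. If $G,H$ have order $n$ and adjacency matrices $A,B$, a matrix norm measures the quality of the best correspondence by
$$\min_P\|A-PBP^\top\|_\lozenge ,$$
where $P$ ranges over permutation matrices. After normalisation, the entrywise $1$-norm gives the *edit distance* $\delta_{\mathsf{ed}}$, the operator $1$-norm the *local edit distance* $\delta_1$, the cut norm the *cut distance* $\delta_\square$, and the operator $2$-norm the *spectral distance* $\delta_2$.

**Fractional Alignments.** If a vertex may be spread over several vertices of the other graph, we obtain the *optimal transport distances* $\delta^{\mathsf{OT}}_\lozenge\le\delta_\lozenge$, defined in Section 2. In particular, $\delta^{\mathsf{OT}}_\square$ is the cut distance between the graphons of $G$ and $H$ [14].

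**Integrality Gaps.** The question is how much can be lost when a fractional alignment is rounded to a bijection. Pikhurko [15] showed that $\delta_{\mathsf{ed}}\le3\delta^{\mathsf{OT}}_{\mathsf{ed}}$. Borgs, Chayes, Lovász, Sós and Vesztergombi [6] showed that $\delta_\square\le32(\delta^{\mathsf{OT}}_\square)^{1/67}$, and Lovász [14, Conjecture 9.28] conjectured that $\delta_\square\le2\delta^{\mathsf{OT}}_\square$.

Write $t$ for the relevant optimal transport distance. The main theorem of Breitung, Gervens and Grohe [7, Theorem 2] bounds $\delta_{\mathsf{ed}},\delta_1,\delta_\square,\delta_2$ by functions of $t$ alone. In their sharpest forms [7, Theorems 6, 9, 11 and 14], the four bounds are
$$2t,\qquad 15\sqrt{t\ln(4/t)},\qquad O\big(t\ln(e/t)\ln(e\ln(e/t))\big),\qquad t+2\sqrt{2t}.$$
We give a simpler proof of this theorem, which also improves the last three bounds.

**Theorem 1 (Upper Bounds).** *Any two graphs of equal order satisfy*
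$$\delta_{\mathsf{ed}}\le2\,\delta^{\mathsf{OT}}_{\mathsf{ed}},\qquad \delta_1\le13\sqrt{\delta^{\mathsf{OT}}_1},\qquad \delta_\square\le322\,\delta^{\mathsf{OT}}_\square\ln\frac e{\delta^{\mathsf{OT}}_\square},\qquad \delta_2\le\delta^{\mathsf{OT}}_2+2\sqrt{\delta^{\mathsf{OT}}_2},$$
*where $0\ln(e/0):=0$. In particular, $\delta_\square\le C_\varepsilon(\delta^{\mathsf{OT}}_\square)^{1-\varepsilon}$ for every $\varepsilon>0$.*

The four inequalities are Theorems 2–5 below.

### 1.1 Related Work

The closest work is [7], whose proof for the cut distance distinguishes two regimes. For small $t$ it invokes the thin matching theorem of Haqi and Oveis Gharan [11], which rests on the tree cut sparsifiers of Räcke and Shah [17]. For large $t$ it uses spectral truncation, zonotopes, symmetrisation and Rademacher contraction, and merges permutations along a binary tree. Our proof has one regime and uses none of these tools. We do keep from [7] the plan of controlling the cut norm by the variation of test functions along a matching.

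Our ingredients have well-known precedents. Alon and Naor [1] connected the cut norm with Grothendieck's inequality. Effective resistances are used to construct thin trees in [2], and sampling from Schur complements of Laplacians appears in [13]. The trace identity in Lemma 10 is Foster's theorem [10]. Lemma 11 uses the moving barrier of Batson, Spielman and Srivastava [4], analysed by a telescoping determinant as in online row sampling [9]. To our knowledge, Lemma 10 and the resulting rounding procedure are new.

For the local edit distance, the method of Beck and Fiala [5] replaces the concentration theorem of Chekuri, Vondrák and Zenklusen [8] used in [7]. Cutting alternating paths into short pieces is standard [3, 8]. The neighbourhood pseudometric and the idea of closing the pieces come from [7]. Our edit distance proof is that of [7], shortened by the use of variances. For the spectral distance we keep their centring and their random permutation, but avoid their spectral truncation.

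## 2 Preliminaries

The graphs $G,H$ have disjoint vertex sets $V,W$ of size $n$ and adjacency matrices $A,B$. A *fractional alignment* is a doubly stochastic matrix $Q\in\mathbb R^{V\times W}$. For pairs $p=(v,w)$ and $p'=(v',w')$ in $V\times W$, the *discrepancy* is $D(p,p'):=A_{vv'}-B_{ww'}$. The cut norm $\|\cdot\|_\square$ of a matrix is the largest absolute value of the sum of the entries of a submatrix. We write $\|\cdot\|_F$ for the Frobenius norm.

The *costs* of $Q$ are
$$\begin{aligned}
\mathcal C_{\mathsf{ed}}(Q)&:=\sum_{p,p'}Q_pQ_{p'}|D(p,p')|, &\qquad \mathcal C_1(Q)&:=\max_{p\in\operatorname{supp}Q}\sum_{p'}Q_{p'}|D(p,p')|,\\
\mathcal C_\square(Q)&:=\big\|\big(Q_pQ_{p'}D(p,p')\big)_{p,p'}\big\|_\square, & \mathcal C_2(Q)&:=\big\|\big(\sqrt{Q_pQ_{p'}}\,D(p,p')\big)_{p,p'}\big\|_2 .
\end{aligned}$$
We normalise $\mathcal C_{\mathsf{ed}},\mathcal C_\square$ by $n^{-2}$ and $\mathcal C_1,\mathcal C_2$ by $n^{-1}$. Then $\delta^{\mathsf{OT}}_\lozenge$ is the least normalised cost of a fractional alignment, and $\delta_\lozenge$ is the least normalised cost of a permutation matrix. Both lie in $[0,1]$.

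We identify a bijection $\pi\colon V\to W$ with the perfect matching $\{(v,\pi(v)):v\in V\}$. Its indicator matrix $P$ satisfies $\mathcal C_\lozenge(P)=\|A-PBP^\top\|_\lozenge$. By the Birkhoff–von Neumann theorem, every fractional alignment $Q$ is the mean of a random permutation matrix. In particular, $\operatorname{supp}Q$ contains a perfect matching.

## 3 The Integrality Gaps

We state the four bounds and explain how each rounding works. The appendices contain the complete proofs. The proof for the cut distance needs only Appendices A and D.

### 3.1 Edit Distance

**Theorem 2.** *If $P$ is a random permutation matrix with mean $Q$, then $\mathbb E\,\mathcal C_{\mathsf{ed}}(P)\le2\,\mathcal C_{\mathsf{ed}}(Q)$. Hence $\delta_{\mathsf{ed}}\le2\delta^{\mathsf{OT}}_{\mathsf{ed}}$.*

*Proof Idea.* The cost of $P$ compares $AP$ with $PB$. The cost of $Q$ compares $AP$ with an independent copy of $PB$. Dependence can at most double the variance of a difference.

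### 3.2 Local Edit Distance

**Theorem 3.** *With $t:=\delta^{\mathsf{OT}}_1(G,H)$, we have $\delta_1(G,H)\le13\sqrt t$.*

*Proof Idea.* We apply Beck–Fiala rounding to $Q$ until its fractional entries form a graph with few branching vertices. We cut this graph into short alternating paths and cycles. A second application of the same rounding chooses one of the two matchings in each piece.

### 3.3 Cut Distance

**Theorem 4.** *With $t:=\delta^{\mathsf{OT}}_\square(G,H)$, we have $\delta_\square(G,H)\le322\,t\ln(e/t)$.*

**Proof Overview.** We need a matching along which certain test functions on $V\cup W$ vary little. Grothendieck's theorem turns $Q$ into an electrical network in which all these functions have small energy. So does the current that enters with one unit at each vertex of $V$ and leaves with one unit at each vertex of $W$.

The key step is to eliminate the matched vertices from the network and then match a new pair with probability proportional to its conductance. By Foster's theorem, the energy of the remaining current does not increase in expectation (Lemma 10). A greedy version of this step matches half of the remaining vertices at normalised cost $O(t)$ (Lemma 11). After $O(\ln(e/t))$ halvings, at most $tn$ vertices remain, and we match them arbitrarily.

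### 3.4 Spectral Distance

**Theorem 5.** *With $t:=\delta^{\mathsf{OT}}_2(G,H)$, we have $\delta_2(G,H)\le t+2\sqrt t$.*

*Proof Idea.* For a random permutation with mean $Q$, the error is governed by two matrices, each of which is small on average on every fixed vector. For such a matrix $Y$, the identity $\|Y\|_2^2=\|YY^\top\|_2$ reduces the spectral norm to $2n$ fixed test vectors.

## 4 Conclusion

All four upper bounds follow from short arguments in linear algebra. Lovász's conjecture remains open, even with $2$ replaced by a larger constant. The logarithm in Theorem 4 is the number of halvings. It would disappear if each halving could also reduce the energy of the remaining current by a constant factor, at a cost comparable to that in Lemma 11.

**Statement on AI Use.** This paper was produced by an AI system. Its proofs have not been formally verified.

## A Extended Preliminaries

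This appendix applies to arbitrary real symmetric matrices $A,B$. Fix a fractional alignment $Q$. For $f\colon V\cup W\to\mathbb R$, write $\nabla f(v,w):=f(v)-f(w)$. Every $g\colon V\times W\to\mathbb R$ defines a *test function* $f_g$ by
$$f_g(v):=\sum_{v',w'}A_{vv'}Q_{v'w'}\,g(v',w'),\qquad f_g(w):=\sum_{v',w'}B_{ww'}Q_{v'w'}\,g(v',w').$$
It satisfies
$$\nabla f_g(p)=\sum_{p'}D(p,p')Q_{p'}\,g(p').\tag{1}$$

For a bijection $\pi$ with matrix $P$, let
$$X:=AQ-PB,\qquad Y:=A-PBQ^\top .$$
Since the rows and columns of $Q$ sum to one,
$$\begin{aligned}(Xz)_v&=\nabla f_g(v,\pi(v))&&\text{for } z\in\mathbb R^W \text{ and } g(v',w'):=z_{w'},\\ (Yz)_v&=\nabla f_g(v,\pi(v))&&\text{for } z\in\mathbb R^V \text{ and } g(v',w'):=z_{v'}.\end{aligned}\tag{2}$$

**Lemma 6.** *For $\lozenge\in\{\square,2\}$, we have $\mathcal C_\lozenge(P)\le\mathcal C_\lozenge(Q)+\|X\|_\lozenge+\|Y\|_\lozenge$.*

*Proof.* Let $Z:=AQ-QB$. Then $A-PBP^\top=Y+P(X-Z)^\top$, so it suffices to show $\|Z\|_\lozenge\le\mathcal C_\lozenge(Q)$. We have
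$$x^\top Zz=\sum_{p=(v,w)}\ \sum_{p'=(v',w')}x_v\,Q_pQ_{p'}D(p,p')\,z_{w'} .$$
For the cut norm, let $x,z$ be indicator vectors. For the spectral norm, note that $(\sqrt{Q_p}\,x_v)_p$ and $(\sqrt{Q_{p'}}\,z_{w'})_{p'}$ have the same Euclidean lengths as $x$ and $z$. ∎

## B The Integrality Gap of the Edit Distance

*Proof of Theorem 2.* Let $P'$ be an independent copy of $P$. The $(v,w')$ entry of $AP-P'B$ is $A_{vv'}-B_{ww'}$, where $P$ matches $v'$ to $w'$ and $P'$ matches $v$ to $w$. A given $(v',w)$ occurs with probability $Q_{v'w'}Q_{vw}$. Write $\operatorname{Var}(S):=\mathbb E\|S-\mathbb ES\|_F^2$. Since $|D|=D^2$ entrywise, independence gives
$$\mathcal C_{\mathsf{ed}}(Q)=\mathbb E\|AP-P'B\|_F^2=\|AQ-QB\|_F^2+\operatorname{Var}(AP)+\operatorname{Var}(PB).$$
On the other hand,
$$\mathbb E\,\mathcal C_{\mathsf{ed}}(P)=\mathbb E\|AP-PB\|_F^2=\|AQ-QB\|_F^2+\operatorname{Var}(AP-PB),$$
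and $\operatorname{Var}(AP-PB)\le2\operatorname{Var}(AP)+2\operatorname{Var}(PB)$. ∎

## C The Integrality Gap of the Local Edit Distance

We run the argument of Beck and Fiala [5] inside a subspace.

**Lemma 7.** *Let $(a_i)_{i\in I}$ be finitely many vectors in $\mathbb R^V$ with $\|a_i\|_1\le\Lambda$. Let $\mathcal U\subseteq\mathbb R^I$ be a subspace, $h\ge1$, and $x\in[0,1]^I$. Then there is $x'\in[0,1]^I\cap(x+\mathcal U)$ such that*

1. *$\|\sum_i(x'_i-x_i)a_i\|_\infty\le h\Lambda$, and*
2. *the set $F:=\{i:0<x'_i<1\}$ is empty or satisfies $\dim(\mathcal U\cap\mathbb R^F)<|F|/h$.*

*In particular, $x'$ is integral if $\mathcal U=\mathbb R^I$ and $h=1$.*

*Proof.* Start with $x'=x$. Call $v\in V$ *heavy* if $\sum_{i\in F}|a_i(v)|>h\Lambda$ for the current set $F$. If $F\neq\emptyset$, fewer than $|F|/h$ coordinates are heavy. So while (2) of the lemma fails, some nonzero direction in $\mathcal U\cap\mathbb R^F$ preserves all heavy coordinates of $\sum_ix'_ia_i$. Move $x'$ in this direction until $F$ shrinks, and repeat. A coordinate of $\sum_ix'_ia_i$ does not change while it is heavy, and it changes by at most $h\Lambda$ afterwards. ∎

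*Proof of Theorem 3.* Let $Q$ be optimal, let $\Lambda:=\mathcal C_1(Q)=tn$, and fix an integer $\ell\ge1$. For $p\in V\times W$, define $a_p\in[0,1]^V$ by
$$a_p(v):=\sum_wQ_{vw}\,|D((v,w),p)| .$$
The definition of $\mathcal C_1$ and the symmetry of $D$ give $\|a_p\|_1\le\Lambda$ for $p\in\operatorname{supp}Q$, and $\|\sum_pQ_pa_p\|_\infty\le\Lambda$.

Consider the pseudometric $\rho(w,w'):=|N_H(w)\,\triangle\,N_H(w')|$ on $W$. If $(v,w),(v,w')\in\operatorname{supp}Q$, then
$$\rho(w,w')=\sum_pQ_p\,\big|D((v,w),p)-D((v,w'),p)\big|\le2\Lambda.\tag{3}$$
For a bijection $\pi$ with matrix $P$ and any $v,w$, the triangle inequality gives
$$\sum_{p\in\pi}|D((v,\pi(v)),p)|\le\sum_{p\in\pi}|D((v,w),p)|+\rho(w,\pi(v)).$$
Averaging over $w$ with weights $Q_{vw}$, we obtain
$$\mathcal C_1(P)\le\Big\|\sum_{p\in\pi}a_p\Big\|_\infty+\max_{(v,w)\in\operatorname{supp}Q}\rho(w,\pi(v)).\tag{4}$$

**First Rounding.** Apply Lemma 7 to $x=Q$, with $I=\operatorname{supp}Q$, $h=2\ell+1$, and $\mathcal U$ defined by zero row and column sums. We get a doubly stochastic $R$ with $\operatorname{supp}R\subseteq\operatorname{supp}Q$ and $\|\sum_pR_pa_p\|_\infty\le(2\ell+2)\Lambda$.

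View the set $F$ of fractional entries of $R$ as a graph on the set $V(F)$ of its endpoints. All degrees are at least two, so $s:=|F|-|V(F)|\ge0$. Moreover,
$$s\le\dim(\mathcal U\cap\mathbb R^F)\le\frac{|F|}{2\ell+1}\le\frac{2n+s}{2\ell+1},$$
so $s\le n/\ell$.

**Cutting.** Fix a perfect matching in $\operatorname{supp}R$. Colour its edges in $F$ red and the other edges of $F$ blue. Each vertex of $F$ meets exactly one red edge. Delete all blue edges at vertices of degree at least three. This deletes at most $2\sum_{u\in V(F)}(\deg u-2)=4s$ edges. What remains are alternating cycles and alternating paths that start and end in red.

In each component with $j>\ell$ red edges, delete at most $\lceil j/\ell\rceil\le2j/\ell$ further blue edges, so that each resulting component has at most $\ell$ red edges. Call the final components *blocks*. The number of blocks that are paths equals $|V(F)|$ minus the number of surviving edges. Since $|V(F)|\le|F|$, this is at most the number of deleted edges, hence at most $6n/\ell$.

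**Second Rounding.** Both ends of a surviving blue edge have degree two in $F$. So for each block $\beta$ there is $\theta_\beta\in[0,1]$ such that $R$ equals $\theta_\beta$ on its blue edges and $1-\theta_\beta$ on its red edges. Associate with $\beta$ the sum of the $a_p$ over its blue edges minus the sum over its red edges. This vector has $1$-norm at most $2\ell\Lambda$.

Round the $\theta_\beta$ to $0$ or $1$ by the last sentence of Lemma 7. Take the blue edges of the blocks rounded to $1$, the red edges of the other blocks, and all pairs with $R_p=1$. They form a matching $M\subseteq\operatorname{supp}Q$. The deleted edges had nonnegative vectors $a_p$, so $\|\sum_{p\in M}a_p\|_\infty\le(4\ell+2)\Lambda$.

The unmatched vertices are the ends of the paths rounded to $1$. Each such path has one end in $V$ and one in $W$. Matching these two ends completes $M$ to a bijection $\pi$, using at most $6n/\ell$ new pairs.

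Every $v$ is joined to $\pi(v)$ by a path with at most $2\ell-1$ edges in $\operatorname{supp}Q$. By (3), the last term of (4) is therefore at most $2\ell\Lambda$. Altogether,
$$\delta_1\le(6\ell+2)\,t+6/\ell .$$
If $t=0$, let $\ell\to\infty$. If $0<t\le1/64$, then $\ell:=\lceil t^{-1/2}\rceil$ gives $\delta_1\le12\sqrt t+8t\le13\sqrt t$. Otherwise $\delta_1\le1<13\sqrt t$. ∎

## D The Integrality Gap of the Cut Distance

We use Grothendieck's theorem in its classical factorisation form, with Krivine's bound on the constant.

**Theorem 8 (Grothendieck; see [16, Section 2] and [12]).** *There is a constant $K_G<2$ such that for every real matrix $\Gamma$ there are probability vectors $\lambda,\mu$ with*
$$|x^\top\Gamma y|\le K_G\,\|\Gamma\|_{\infty\to1}\Big(\sum_i\lambda_ix_i^2\Big)^{1/2}\Big(\sum_j\mu_jy_j^2\Big)^{1/2}\qquad\text{for all }x,y.$$

Here $\|\Gamma\|_{\infty\to1}$ is the maximum of $x^\top\Gamma y$ over sign vectors $x,y$. Splitting them into positive and negative parts shows that $\|\Gamma\|_{\infty\to1}\le4\|\Gamma\|_\square$.

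### D.1 Matchings in Electrical Networks

Let $U:=V\cup W$. A *network* on $U$ assigns a conductance $c_p\ge0$ to each unordered pair $p$ of vertices, so that the pairs of positive conductance form a connected graph. Orient each pair, from $V$ to $W$ whenever it meets both sets. For $p=(u,u')$, let $d_p:=\mathbf 1_u-\mathbf 1_{u'}$.

The Laplacian is $L:=\sum_pc_pd_pd_p^\top$, and $f^\top Lf$ is the *energy* of $f\in\mathbb R^U$. For $T\subseteq U$, let $\mathcal H_T$ be the space of vectors that are supported on $T$ and sum to zero. We equip $\mathcal H_U$ with the inner product $\langle x,y\rangle:=x^\top L^+y$, where $L^+$ is the pseudoinverse. Its norm satisfies
$$\|x\|=\max\{x^\top f: f^\top Lf\le1\}.\tag{5}$$
Orthogonality, self-adjointness and positivity of operators refer to this inner product. We write $d\otimes d$ for the operator $x\mapsto\langle d,x\rangle d$.

The first lemma is the standard reduction of a network to a subset of its vertices.

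**Lemma 9.** *For every nonempty $T\subseteq U$ there are numbers $c^T_p\ge0$, indexed by the pairs in $T$, such that $\sum_pc^T_p\,d_p\otimes d_p$ is the orthogonal projection onto $\mathcal H_T$.*

*Proof.* Minimising the energy over a single value $f(u)$ replaces the terms that contain $u$ by
$$\sum_{\{a,a'\}\subseteq U\setminus\{u\}}\frac{c_{ua}c_{ua'}}{\sum_{a''}c_{ua''}}\,\big(f(a)-f(a')\big)^2 .$$
Hence minimising over all values outside $T$ gives the energy of a network on $T$, with conductances $c^T_p$ and Laplacian $L_T$. By (5), the two networks induce the same norm on $\mathcal H_T$, and hence the same inner product. So for $x\in\mathcal H_T$ we have $\sum_pc^T_p\langle d_p,x\rangle d_p=L_TL_T^+x=x$. For $x\perp\mathcal H_T$, the sum vanishes. ∎

Call $T$ *$m$-balanced* if $|T\cap V|=|T\cap W|=m$, and let $b_T:=\mathbf 1_{T\cap V}-\mathbf 1_{T\cap W}\in\mathcal H_T$. Removing the two vertices of a pair $p\in(T\cap V)\times(T\cap W)$ changes $b_T$ to $b_T-d_p$.

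**Lemma 10 (Matching One Pair).** *Let $T$ be $m$-balanced with $m\ge1$, and let $K$ be a positive semidefinite operator on a subspace of $\mathcal H_U$ containing $\mathcal H_T$. Then some $p\in(T\cap V)\times(T\cap W)$ satisfies*
$$\|b_T-d_p\|^2+\langle d_p,Kd_p\rangle\le\Big(1+\frac{\operatorname{tr}K}{m^2}\Big)\|b_T\|^2 .$$

*Proof.* Write $b:=b_T$, and let $\sum'$ denote summation over $p\in(T\cap V)\times(T\cap W)$. By Lemma 9, $b=\sum_pc^T_p\langle d_p,b\rangle d_p$. Add up the coordinates in $T\cap V$. Pairs inside $V$ or inside $W$ contribute nothing, so
$${\sum}'c^T_p\langle d_p,b\rangle=m .$$
After dropping nonnegative terms, Lemma 9 also gives
$${\sum}'c^T_p\|d_p\|^2\le\dim\mathcal H_T=2m-1,\qquad{\sum}'c^T_p\langle d_p,Kd_p\rangle\le\operatorname{tr}K,\qquad{\sum}'c^T_p\langle d_p,b\rangle^2\le\|b\|^2 .$$
Let $\gamma:=\sum'c^T_p$. By Cauchy–Schwarz, $m^2\le\gamma\|b\|^2$. In particular $\gamma>0$, so we may choose $p$ with probability $c^T_p/\gamma$. Then
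$$\mathbb E\big[\|b-d_p\|^2+\langle d_p,Kd_p\rangle\big]\le\|b\|^2+\frac{-2m+(2m-1)+\operatorname{tr}K}{\gamma}\le\|b\|^2+\frac{\operatorname{tr}K}{m^2}\|b\|^2 .\qquad∎$$

For a matching $M\subseteq V\times W$, define
$$N(M):=\max_{x\in\mathcal H_U,\ \|x\|\le1}\ \sum_{p\in M}|\langle d_p,x\rangle| .$$

**Lemma 11 (Halving).** *Let $T$ be $m$-balanced with $m\ge1$, and let $\kappa>0$. There is a matching $M\subseteq(T\cap V)\times(T\cap W)$ of size $h:=\lceil m/2\rceil$ such that the set $T'$ of unmatched vertices of $T$ satisfies*
$$\|b_{T'}\|^2+\kappa N(M)^2\le e^{34\kappa}\|b_T\|^2 .$$

*Proof.* We choose the pairs one at a time and maintain a positive definite operator on $\mathcal H_T$, starting with $S_0:=mI$. In step $i=1,\dots,h$, put $K_i:=(S_{i-1}+I)^{-1}$. Apply Lemma 10 to the unmatched part of $T$ with $K:=4\kappa mK_i$, and match the resulting pair. Write $d_i$ for its vector, and set
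$$\alpha_i:=\langle d_i,K_id_i\rangle>0,\qquad S_i:=S_{i-1}+I-\frac{d_i\otimes d_i}{2\alpha_i}.$$
The operator $K_i^{1/2}S_iK_i^{1/2}$ is the identity minus half of an orthogonal projection of rank one. So $S_i$ is positive definite, and $\det S_i=\frac12\det K_i^{-1}$.

Since $S_h$ is positive definite, $\sum_id_i\otimes d_i/(2\alpha_i)\preceq(m+h)I\preceq2mI$. Cauchy–Schwarz now gives
$$N(M)^2\le4m\sum_i\alpha_i.\tag{6}$$

The eigenvalues of $K_i$ lie in $(0,1)$, so
$$\det S_{i-1}=\det(I-K_i)\det K_i^{-1}\le2e^{-\operatorname{tr}K_i}\det S_i .$$
Multiply these inequalities, and use $S_h\preceq2S_0$ and $\dim\mathcal H_T=2m-1$. This yields
$$\sum_i\operatorname{tr}K_i\le(h+2m-1)\ln2\le3m\ln2.\tag{7}$$

Finally, let $T_i$ be the unmatched part of $T$ after step $i$, and let $\Phi_i:=\|b_{T_i}\|^2+4\kappa m\sum_{j\le i}\alpha_j$. Before each step, more than $m/2$ vertices are unmatched on each side. Hence Lemma 10 gives $\Phi_i\le(1+16\kappa\operatorname{tr}K_i/m)\,\Phi_{i-1}$. By (7),
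$$\Phi_h\le e^{48\kappa\ln2}\,\Phi_0\le e^{34\kappa}\|b_T\|^2,$$
and (6) completes the proof. ∎

### D.2 Proof of Theorem 4

Fix an integer $k\ge1$ and a fractional alignment $Q$, and let $\Lambda:=\mathcal C_\square(Q)$. We show that
$$n^2\delta_\square\le(1+160k)\Lambda+2^{1-k}n^2.\tag{8}$$
Since $\mathcal C_\square$ is continuous, we may assume that all entries of $Q$ are positive.

**The Network.** Apply Theorem 8 to $\Gamma:=(Q_pQ_{p'}D(p,p'))_{p,p'}$, which has cut norm $\Lambda$. We obtain a probability vector $\lambda$ on $V\times W$ such that
$$|x^\top\Gamma g|\le8\Lambda\Big(\sum_p\lambda_px_p^2\Big)^{1/2}\qquad\text{for all }x\text{ and all }g\colon V\times W\to[0,1].$$
Since $K_G<2$, this remains true after a slight perturbation of $\lambda$, so we may assume that all $\lambda_p$ are positive.

Give each pair $p\in V\times W$ the conductance $c_p:=Q_p^2/\lambda_p$, and give all other pairs conductance zero. By (1), $(\Gamma g)_p=Q_p\nabla f_g(p)$. Choosing $x_p:=(\Gamma g)_p/\lambda_p$ above therefore gives
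$$f_g^\top Lf_g=\sum_p\frac{(\Gamma g)_p^2}{\lambda_p}\le(8\Lambda)^2\qquad\text{for all }g\colon V\times W\to[0,1].\tag{9}$$
Moreover, since $Q$ is doubly stochastic, every $f\in\mathbb R^U$ satisfies
$$b_U^\top f=\sum_pQ_p\nabla f(p)\le\Big(\sum_p\lambda_p\Big)^{1/2}(f^\top Lf)^{1/2}.$$
So $\|b_U\|\le1$ by (5).

**The Bijection.** Starting from $T=U$, apply Lemma 11 $k$ times with $\kappa:=1/(34k)$, each time to the set of vertices that are still unmatched. This gives matchings $M_1,\dots,M_k$, where $M_j:=\emptyset$ if no vertices remain. If $T$ is the unmatched set after round $j$, then that round multiplies $\|b_T\|^2+\kappa\sum_{i\le j}N(M_i)^2$ by at most $e^{1/k}$. Hence $\sum_jN(M_j)^2\le34ek$, and the union $M$ of the matchings satisfies
$$N(M)\le\sum_jN(M_j)\le\sqrt{34e}\;k\le10k .$$
At most $2^{-k}n$ vertices on each side remain unmatched. Extend $M$ arbitrarily to a bijection $\pi$.

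**The Cost.** Let $g\colon V\times W\to[0,1]$. We have $\nabla f_g(p)=\langle d_p,Lf_g\rangle$, and $\|Lf_g\|=(f_g^\top Lf_g)^{1/2}\le8\Lambda$ by (9). Also, $f_g$ takes values in $[0,n]$. Consequently,
$$\sum_{p\in\pi}|\nabla f_g(p)|\le8\Lambda\,N(M)+2^{-k}n\cdot n\le80k\Lambda+2^{-k}n^2 .$$
By (2), the right-hand side bounds $\|Xz\|_1$ and $\|Yz\|_1$ for all indicator vectors $z$. It therefore bounds $\|X\|_\square$ and $\|Y\|_\square$, and Lemma 6 gives (8).

For an optimal $Q$, inequality (8) reads $\delta_\square\le(1+160k)t+2^{1-k}$. If $t=0$, let $k\to\infty$. Otherwise take $k:=\lceil\log_2(2/t)\rceil$, which gives
$$\delta_\square\le(2+160k)\,t\le\big(322+160\log_2(1/t)\big)\,t\le322\,t\ln(e/t).\qquad∎$$

## E The Integrality Gap of the Spectral Distance

*Proof of Theorem 5.* Subtract $\frac12$ from every entry of $A$ and $B$. This changes neither $D$ nor any cost, and now $\|A\|_F=\|B\|_F=n/2$. Let $Q$ be optimal, let $\Lambda:=\mathcal C_2(Q)=tn$, and let $P$ be a random permutation matrix with mean $Q$. Define $X,Y$ as in Appendix A.

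For a fixed vector $z$ and the corresponding $g$ from (2), equation (1) and the definition of $\mathcal C_2$ give
$$\mathbb E\|Yz\|_2^2=\sum_pQ_p\big(\nabla f_g(p)\big)^2\le\Lambda^2\sum_pQ_p\,g(p)^2=\Lambda^2\|z\|_2^2 .$$
Applying this to each column of a fixed matrix $S$ yields $\mathbb E\|YS\|_F\le\Lambda\|S\|_F$. Since $YY^\top=YA-YQBP^\top$ and $\|Q\|_2\le1$, we obtain
$$\mathbb E\|Y\|_2^2=\mathbb E\|YY^\top\|_2\le\mathbb E\|YA\|_F+\mathbb E\|YQB\|_F\le\Lambda n .$$
The same argument with $XX^\top=XQ^\top A-XBP^\top$ gives $\mathbb E\|X\|_2^2\le\Lambda n$. By Lemma 6,
$$n\,\delta_2\le\mathbb E\,\mathcal C_2(P)\le\Lambda+2\sqrt{\Lambda n}=n\big(t+2\sqrt t\big).\qquad∎$$
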